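\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\p}{\partial}
\newcommand{\sm}[1]{\,\#_{#1}\,}
\newcommand{\pf}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\title{Associativity of the symplectic sum by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of the McDuff--Symington associativity rule, which says
that two ways of summing three symplectic $4$-manifolds along intersecting
surfaces have symplectomorphic results. The two sums coincide outside a small
region. Inside it they are mirror images, and the symplectomorphism is obtained
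by following the trajectories of one circle-valued Hamiltonian.

\section{Introduction}

The symplectic sum of Gompf~\cite{G} and McCarthy--Wolfson~\cite{MW} glues two
symplectic $4$-manifolds along surfaces of equal genus, equal area and opposite
self-intersection. Sums along disjoint surfaces can plainly be made in any
order. McDuff and Symington~\cite{MS} discovered an associativity rule for
surfaces that meet, and used it to rule out a possible example of two
inequivalent symplectic structures on one smooth $4$-manifold. The purpose of
this note is to prove their rule directly.

We keep their notation. A {\bf triple} $(X,S,T)$ consists of a symplectic
$4$-manifold and two closed connected symplectic surfaces in it that have
exactly one common point, where they cross transversally and positively. The
genus and self-intersection of $S$ are written $g_S$ and $\io_S$. Smoothing the
crossing gives a symplectic surface $S+T$, the {\bf desingularization} of
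$S\cup T$. When two triples are summed along $T_1$ and $S_2$, the punctured
surfaces $S_1$ and $T_2$ join up to form a symplectic surface $S_1\#T_2$ in
$X_1\sm{T_1=S_2}X_2$.

\begin{prop}[Associativity, \cite{MS}]\label{assoc}
Let $(X_i,S_i,T_i)$, $i\in\mathbf{Z}/3$, be triples in which $T_i$ has the same
genus and area as $S_{i+1}$, and assume that
$$
\io_{T_1}+\io_{S_2}=0,\qquad \io_{T_2}+\io_{S_3}=0,\qquad
\io_{T_3}+\io_{S_1}=-2.
$$
Then the manifolds
\begin{align*}
M&=(X_1\sm{T_1=S_2}X_2)\sm{S_1\#T_2=S_3+T_3}X_3,\\
M'&=X_1\sm{S_1+T_1=S_2\#T_3}(X_2\sm{T_2=S_3}X_3)
\end{align*}
are symplectomorphic.
\end{prop}

A sum depends on its gluing maps, so it is understood here, as in the proof
in~\cite{MS}, that both sides are formed from one set of identifications of
$T_i$ with $S_{i+1}$. These are arbitrary; see \S\ref{seams}.

The proof in~\cite{MS} adds a ruled surface as a fourth summand and compares
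two decompositions of a $4$-fold sum. To pass from deformation equivalence to
symplectomorphism it thickens and thins the summands, applies the $4$-fold sum
a second time, and appeals to the classification of symplectic forms on ruled
surfaces~\cite{LM}. We are not aware of another proof in the literature. The
one below uses none of these tools. Beyond the standard facts that define the
symplectic sum, it needs only calculus in three Darboux balls.

\medskip
\pf{} (Sketch) The manifolds $M$ and $M'$ are equal outside compact pieces
$N$ and $N'$ built from balls about the three crossing points. The piece $N$
carries a circle-valued Hamiltonian whose flow enters from $X_1$ and exits into
$X_3$, and which has just one rest point. There is an anti-symplectic map
$N\to N'$ that exchanges the entrance with the exit. Because it also reverses
time, a trajectory takes equally long to cross $N$ and $N'$, and comes out at
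the same place. Matching trajectories therefore gives a symplectomorphism that
is the identity near the boundary. At the rest point the flow is linear, and
one reads off that the map is smooth there too. The sums are set up in \S2, the
map is constructed in \S3, and the rest point is treated in \S4. \QED

\begin{remark}\rm
The argument was suggested by Symington's almost toric fibrations~\cite{S}. In
that language desingularization is a nodal trade, and the passage from $M$ to
$M'$ can be pictured as a nodal slide from $X_3$ into $X_1$. We use neither
these operations nor the uniqueness theorems behind them. Working with the
quotient map $(|x|^2-|y|^2,\,xy)$ of $\C^2$ is a standard device; see
Auroux~\cite{A} and, in connection with nodal slides,
Groman--Varolgunes~\cite{GV}. The rest point is a focus-focus point. Scattering
past such a point was studied by Bates and Cushman~\cite{BC}. The method of
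extending a map along commuting flows, and then across the focus-focus point,
is adapted from V\~u Ng\d{o}c~\cite{V}.
\end{remark}

We recall the application in~\cite{MS}, together with its deduction. Let $E(n)$
be the fiber sum of $n$ copies of the rational elliptic surface, with fiber
$F_n$ and a section $\Sigma_{-n}$ of square $-n$. Let
$Y=\C P^2\#8\overline{\C P}{}^2$ be the blow-down of $E(1)$ along
$\Sigma_{-1}$, let $C\subset Y$ be the image of $F_1$, and let
$Q\subset\C P^2$ be a conic.

\begin{cor}[\cite{MS}]
The sums $E(4)\sm{\Sigma_{-4}=Q}\C P^2$ and $E(3)\sm{\Sigma_{-3}+F_3=C}Y$ lie
in the same symplectic deformation class.
\end{cor}
\pf{} Take the triples $(E(3),\Sigma_{-3},F_3)$, $(E(1),F_1,\Sigma_{-1})$ and
$(\C P^2,L_1,L_2)$, where $L_1,L_2$ are lines. The areas can be matched by
scaling the forms and adding forms pulled back from the bases of the
fibrations. Then $M$ is the first sum. Since summing with $\C P^2$ along a line
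blows down $\Sigma_{-1}$, the manifold $M'$ is the second. \QED

\section{The two iterated sums}

This section describes $M$ and $M'$ in coordinates near the crossing points.
For a complex variable $\zeta$ we put
$dA_\zeta=\frac i2\,d\zeta\wedge d\bar\zeta
=d(\frac12|\zeta|^2)\wedge d\arg\zeta$.

\subsection{The Symplectic Sum in Coordinates}\label{sum}

A {\bf product chart} along a symplectic surface $S\subset X$ is a system of
coordinates $(b;\zeta)\in V\times\C$, defined near an open subset $V$ of $S$,
in which $S=\{\zeta=0\}$ and $\om=\om_V+dA_\zeta$. Suppose that $(b;\zeta')$ is
a product chart along $S'\subset X'$ with the same base $V$. To {\bf join} the
two charts is to attach to $(X-S)\sqcup(X'-S')$ a neighborhood of $\{\mu=0\}$
in
$$
(V\times\R\times S^1,\ \om_V+d\mu\wedge d\theta)
$$
by the symplectic identifications
$$
\zeta=\sqrt{2\mu}\,e^{i\theta}\quad(\mu>0),\qquad
\zeta'=\sqrt{-2\mu}\,e^{-i\theta}\quad(\mu<0).
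$$
A symplectic sum is obtained by making such joins all along $S$ and $S'$, so
that on overlaps they give the same smooth manifold and the same function
$\mu$. This is the definition used in~\cite{MS}: cutting the sum at $\mu=0$ in
the sense of Lerman~\cite{L} returns $X$ and $X'$. We call $\{\mu=0\}$ the
{\bf seam}.

The {\bf gluing data} of a sum are the symplectomorphism $\phi:S\to S'$ and the
nowhere zero section $s=\p_\zeta\otimes\p_{\zeta'}$, taken up to a positive
factor, of the product $\nu_S\otimes\phi^*\nu_{S'}$ of the normal bundles. All
data $(\phi,s)$ occur. Moreover, a join that induces them near a closed subset
of $S$ can be retained over that subset. Indeed, let $P$ be the unit circle
bundle of $\nu_S$, choose a connection form $\alpha$ equal to $d\theta$ near
the closed subset, and give $P\times\R$ the form $\om_S+d(\mu\alpha)$. The
symplectic neighborhood theorem, in its relative form, identifies the two cuts
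of this model near $\mu=0$ with neighborhoods of $S$ and $S'$, extending the
given charts. The same applies to punctured surfaces.

Up to symplectomorphism, a sum is determined by $\phi$ and the homotopy class
of $s$ \cite[Theorem~1.4]{G}. Hamiltonian isotopies of $\phi$ and symplectic
isotopies of the surfaces do not affect it either, since they extend to the
ambient manifolds. We use this freedom only to choose convenient models.

\subsection{The Three Seams}\label{seams}

Let $o_i$ be the crossing point in $X_i$. As in the definition of the pairwise
sum, we first isotope the surfaces so that they are the coordinate axes of a
Darboux ball $B_i$ centered at $o_i$ (see \cite[Lemma~2.3]{G}). We name the
complex coordinates as follows.
$$
\begin{array}{c|ccc}
 &\text{coordinates}&S_i&T_i\\ \hline
B_1&(y,z)&y\text{-axis}&z\text{-axis}\\
B_2&(z,x)&z\text{-axis}&x\text{-axis}\\
B_3&(x,y)&x\text{-axis}&y\text{-axis}
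\end{array}
$$
On each ball the missing coordinate is taken to be zero.

Choose any symplectomorphisms $\phi_i:T_i\to S_{i+1}$ with
$\phi_i(o_i)=o_{i+1}$. The bundles $\nu_{T_i}\otimes\phi_i^*\nu_{S_{i+1}}$ have
degrees $0,0,-2$. Choose any nowhere zero sections $s_1$ over $T_1$, $s_2$ over
$T_2$ and $s_3$ over $T_3-o_3$. The last has index $-2$ at $o_3$. After
Hamiltonian isotopies and homotopies near the $o_i$, and after shrinking the
balls, the $\phi_i$ are the identity in our coordinates and
$$
s_1=\p_y\otimes\p_x,\qquad s_2=\p_z\otimes\p_y,\qquad
s_3=y^{-2}\,\p_x\otimes\p_z .
$$
Multiplying all three symplectic forms by one large constant, we may suppose
that the balls have radius $3$.

The function
$$
h=\tfrac12\bigl(|x|^2-|y|^2+|z|^2\bigr)
$$
generates the circle action
$\lambda\cdot(x,y,z)=(\lambda x,\lambda^{-1}y,\lambda z)$ on the three balls.
In $B_3$, polar coordinates give
\begin{equation}\label{polar}
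\om=dh\wedge d\arg x+dA_{xy/|x|}=dh\wedge d(-\arg y)+dA_{xy/|y|},
\end{equation}
where $x\ne0$ and $y\ne0$ respectively. There are similar formulas in $B_1$ and
$B_2$. The following are therefore pairs of product charts:
$$
\begin{array}{llcl}
(J_1)&(z;\,x)\ \text{in }B_2&\text{and}&(z;\,y)\ \text{in }B_1,\\[2pt]
(J_2)&(x;\,y)\ \text{in }B_3&\text{and}&(x;\,z)\ \text{in }B_2,\\[2pt]
(J_3)&(h,-\arg y;\,xy/|y|)\ \text{in }B_3&\text{and}&
      (h,-\arg y;\,zy/|y|)\ \text{in }B_1.
\end{array}
$$
The join $J_i$ induces $(\phi_i,s_i)$. By \S\ref{sum} we can extend these
joins, once and for all, to three seams along $T_1$, $T_2$ and $T_3-o_3$ that
realize the chosen data.

Where $x\ne0$, we can also describe $J_2$ as the join of
\begin{equation}\label{J2}
(h,\arg x;\,xy/|x|)\ \text{in }B_3\quad\text{and}\quad
(h,\arg x;\,z\bar x/|x|)\ \text{in }B_2.
\end{equation}
This is because, on both sides of the seam, $h=\frac12|x|^2-\mu$ and the new
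angle $\theta$ is the old one plus $\arg x$.

\subsection{Desingularization and the Outer Sums}\label{outer}

Choose a smooth family $G_h$, $h\in\R$, of diffeomorphisms of $\C$ such that
$G_h(w)=w$ outside a compact subset of $\{|h|<1,\,|w|<1\}$ and
$$
G_h(w)=\tfrac12e^{w}\qquad\text{for $(h,w)$ near $(0,0)$}.
$$
To get one, extend the orientation preserving germ $\frac12e^w$ to the end of a
compactly supported isotopy of the open unit disc, and use a bump function of
$h$ as the time parameter. (The exponential is chosen to make the flow in \S4
linear.) On $B_3$ put
$$
W=G_h(xy),\qquad \Sigma=\{W=0\}.
$$

The map $(h,xy)$ is the quotient map of the circle action on $B_3$, and is a
circle bundle away from $o_3$. Hence the same holds for $(h,W)$. We have
$\Sigma=\{xy=f(h)\}$, where $f(h)=G_h^{-1}(0)$ vanishes for $|h|\ge1$ and
$f(0)\ne0$. Any such $f$, with $|f|<1$, defines a smooth annulus that has one
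orbit in each level of $h$ and is therefore symplectic. These annuli agree with
the axes for $|h|\ge1$ and are all symplectically isotopic. They include the
usual smoothing $xy=\varepsilon$, cut off to meet the axes. So we may use
$\Sigma$ to define $S_3+T_3$.

By~(\ref{polar}), the area form induced by $\om$ on the quotient of a level of
$h$ is, away from $o_3$, a positive multiple of $dA_{xy}$. We can thus write it
as
\begin{equation}\label{red}
\rho(h,W)\,dA_W,\qquad \rho>0 .
\end{equation}

\begin{lemma}\label{chart}
There is a product chart $(h,\psi;\zeta)$ along $\Sigma$, with
$\om=dh\wedge d\psi+dA_\zeta$, in which $\arg\zeta=\arg W$. It equals
$(h,\arg x;\,xy/|x|)$ for $h\ge1$ and $(h,-\arg y;\,xy/|y|)$ for $h\le-1$.
\end{lemma}
\pf{} Near $\Sigma$ define the smooth function
$$
\zeta=W\Bigl(2\int_0^1\rho(h,tW)\,t\,dt\Bigr)^{1/2}.
$$
Then $\frac12|\zeta|^2$ is the integral of $\rho\,r\,dr$ along the ray from $0$
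to $W$, so $dA_\zeta=\rho\,dA_W$ on each level of $h$. For $|h|\ge1$ we have
$W=xy$, and~(\ref{polar}) shows that $\zeta$ is as stated.

Trivialize the circle bundle near $\Sigma$ by an angle $\psi_0$ equal to
$\arg x$ for $h\ge1$ and to $-\arg y$ for $h\le-1$. The closed form
$\om-dh\wedge d\psi_0-dA_\zeta$ descends to the quotient and vanishes on each
level of $h$. By the Poincar\'e lemma in the variable $\zeta$, it equals
$dh\wedge dk$ for a unique smooth function $k(h,\zeta)$ with $k(h,0)=0$.
By~(\ref{polar}), $k=0$ for $|h|\ge1$. Take $\psi=\psi_0+k$. \QED

Now we assemble $M$. Form $X_1\#X_2$ with the first seam. The part $B_1\#B_2$
that comes from the balls has the coordinates of $J_1$, which we call
$(z,p,\psi)$. Thus $x=\sqrt{2p}\,e^{i\psi}$ for $p>0$ and
$y=\sqrt{-2p}\,e^{-i\psi}$ for $p<0$. Here $S_1\#T_2=\{z=0\}$,
$h=p+\frac12|z|^2$ and
\begin{equation}\label{inner}
\om=dp\wedge d\psi+dA_z=dh\wedge d\psi+dA_{\zeta'},\qquad \zeta'=ze^{-i\psi}.
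\end{equation}
Join the chart of Lemma~\ref{chart} to $(h,\psi;\zeta')$. For $h\ge1$ this
join is~(\ref{J2}), and for $h\le-1$ it is $J_3$. The second and third seams
therefore complete it to a sum along $S_3+T_3$ and $S_1\#T_2$. This sum is $M$.

To assemble $M'$, consider the anti-symplectic involution
$$
\kappa(x,y,z)=(\bar z,\bar y,\bar x)
$$
of $B_1\sqcup B_2\sqcup B_3$. It exchanges $B_1$ with $B_3$ and $J_1$ with
$J_2$, and it preserves $B_2$, $J_3$ and $h$. Form $X_2\#X_3$ with the second
seam, and use $\kappa(\Sigma)$ to define $S_1+T_1$. Inside the balls, join
$S_1+T_1$ to $S_2\#T_3$ by transporting with $\kappa$ the two charts just used
for $M$. (They become product charts again when $\psi$ is negated and
$\zeta,\zeta'$ are conjugated.) For $h\ge1$ and $h\le-1$ this join is $J_1$ and
$J_3$ respectively, so the first and third seams complete it to a sum. This sum
is $M'$.

\section{Construction of the symplectomorphism}

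Let $N\subset M$ be the closure of the set of points that come from the three
balls and satisfy
$$
|h|\le2,\qquad |xy|\le2,\qquad |yz|\le2 .
$$
It is compact, since these inequalities bound the fourth power of the radius by
$32<3^4$. Let $K\subset N$ be defined in the same way with $1$ in place of $2$,
and define $K'\subset N'\subset M'$ likewise. The construction in
\S\ref{outer} has two immediate consequences.
\begin{itemize}
\item $M-K=M'-K'$ as symplectic manifolds. Both consist of the same three
subsets of the $X_i$, joined along the same three seams.
\item $\kappa$ induces an anti-symplectic diffeomorphism $\kappa:N\to N'$,
which restricts to an involution of $N-K=N'-K'$.
\end{itemize}

Define $\theta:N\to\R/2\pi\mathbf{Z}$ by
$$
\theta=-\arg(yz)\ \text{ on }B_1,\qquad
\theta=\arg(x/z)\ \text{ on }B_2,\qquad
\theta=\arg W\ \text{ on }B_3 .
$$
This equals $-\arg\zeta'$ on $B_1\#B_2$ and $\arg\zeta$ near $\Sigma$. So it is
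the angular coordinate of the outer seam, and is smooth on all of $N$. The
function $h$ is also smooth on $N$, and its circle action preserves $\theta$.
Let $\gamma_t$ be the local flow of the vector field $\xi$ defined by
$\om(\xi,\cdot)=d\theta$. It preserves $\om$, $h$ and $\theta$, and commutes
with the circle action. We call
$$
E_-=N\cap\{|yz|=2\},\qquad E_+=N\cap\{|xy|=2\}
$$
the {\bf entrance} and the {\bf exit}.

\begin{lemma}\label{cross}
Each level set of $(h,\theta)$ meets each of $E_-$ and $E_+$ in one circle
orbit, and $\xi$ is transverse to $E_\pm$. In every level other than $(0,0)$,
all trajectories run from $E_-$ to $E_+$ in finite time. The level $(0,0)$
consists of the rest point $o_3$, trajectories that start on $E_-$ and tend to
$o_3$ as $t\to\infty$, and trajectories that end on $E_+$ and tend to $o_3$ as
$t\to-\infty$.
\end{lemma}
\pf{} Divide a level set by the circle action. By~(\ref{inner}), the part in
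$B_1\#B_2$ is an interval with coordinate $\mu=-\frac12|z|^2$, on which
$\xi=\p_\mu$. In $B_1$ the function $|yz|^2=4\mu(h+\mu)$ has negative
$\mu$-derivative, so this interval runs from $E_-$ to the outer seam. The part
in $B_3$ is an interval with coordinate $r=|W|\in(0,2]$, which runs from the
outer seam to $E_+$. By~(\ref{red}), $\xi$ projects there to
$(\rho r)^{-1}\p_r$, except at $o_3$. The quotient is thus a compact arc from
$E_-$ to $E_+$, along which $\xi$ points strictly forward except at $o_3$. That
point is the unique fixed point of the circle action, so it is a rest point of
$\xi$. It lies in the level $(0,0)$. \QED

Transport $\theta$ to $N'$ by $\kappa$, and let $\gamma'_t$ be its Hamiltonian
flow there. On $N-K$ we have $W=xy$, so the formulas for $\theta$ give
$\theta\circ\kappa=\theta$. Hence the two functions $\theta$ agree on
$N-K=N'-K'$, and so do their vector fields. Since $\kappa$ is anti-symplectic
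and preserves $h$ and $\theta$,
\begin{equation}\label{rev}
\kappa\circ\gamma_t=\gamma'_{-t}\circ\kappa,\qquad
\kappa(\lambda\cdot m)=\lambda^{-1}\cdot\kappa(m)\quad(\lambda\in S^1,\ m\in N).
\end{equation}
As $\kappa$ also exchanges $E_-$ and $E_+$, Lemma~\ref{cross} holds for $N'$
with $o_1$ in place of $o_3$. The next lemma is the reason for associativity.

\begin{lemma}[Time reversal]\label{time}
Let $e\in E_-$ lie outside the level $(0,0)$. Then the trajectories of $e$ in
$N$ and in $N'$ reach $E_+$ at the same time and at the same point.
\end{lemma}
\pf{} Suppose $\gamma_\tau(e)\in E_+$. The point $\kappa(e)$ lies in $E_+$ and
in the same level, so $\gamma_\tau(e)=\lambda\cdot\kappa(e)$ for some
$\lambda\in S^1$. Applying $\kappa$ and using~(\ref{rev}) gives
$\gamma'_{-\tau}(\kappa(e))=\lambda^{-1}\cdot e$. Therefore
$\gamma'_\tau(e)=\lambda\cdot\kappa(e)=\gamma_\tau(e)$. \QED

By Lemmas~\ref{cross} and~\ref{time}, the rule
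$$
\Phi(\gamma_t(e))=\gamma'_t(e),\qquad e\in E_-\cup E_+,
$$
is a well-defined bijection $N-o_3\to N'-o_1$. It preserves $(h,\theta)$ and
intertwines the flows and the circle actions.

The map $\Phi$ is the identity on $N-K$, because every point of $N-K$ is
connected to $E_-$ or $E_+$ by a piece of trajectory that avoids $K$. This is
clear if $|h|>1$, and otherwise follows from the monotonicity of $|yz|$ and
$|W|$ found in the proof of Lemma~\ref{cross}. Near any other point,
$\Phi=\gamma'_t\circ\gamma_{-t}$, where $t$ is a constant such that
$\gamma_{-t}$ carries the point close to $E_-$ or $E_+$. So $\Phi$ is smooth
and symplectic. Extending it by the identity, we obtain a symplectomorphism
$$
\Phi:M-o_3\longrightarrow M'-o_1 .
$$

\section{Filling in the rest point}

\pf{ of Proposition~\ref{assoc}} It remains to show that $\Phi$ extends
smoothly over $o_3$. Near that point $W=\frac12e^{xy}$, so
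$\theta=\mathrm{Im}(xy)$, and the flow is given by $\dot x=\bar y$,
$\dot y=\bar x$. In the coordinates
$$
u=(x+\bar y)/\sqrt2,\qquad v=(\bar x-y)/\sqrt2
$$
we therefore have, on a small bidisc $D=\{|u|,|v|<\delta\}$,
\begin{equation}\label{lin}
uv=h-i\theta,\qquad
\lambda\cdot\gamma_t(u,v)=(\lambda e^{t}u,\ \lambda^{-1}e^{-t}v).
\end{equation}
Give $D'=\kappa(D)$ the coordinates in which $\kappa(u,v)=(v,u)$.
By~(\ref{rev}), the formulas~(\ref{lin}) hold on $D'$ for $\gamma'_t$.

The trajectories that tend to the rest point as $t\to-\infty$ do so along the
$u$-axis, in both $D$ and $D'$, and $\Phi$ matches them. So we can fix a small
$a>0$ for which $\Phi(a,0)$ is a nonzero point of the $u$-axis in $D'$. Since
$\Phi$ is smooth near $(a,0)$ and preserves $uv$, there is a smooth nowhere
zero function $c$ of a small complex variable $q$ such that
$$
\Phi(a,\ q/a)=\bigl(c(q)\,a,\ c(q)^{-1}q/a\bigr).
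$$

Let $(u,v)$ be close to the origin, with $u\neq0$, and put $q=uv$. This point
is obtained from $(a,q/a)$ by applying~(\ref{lin}) with $\lambda e^t=u/a$. The
moduli of both coordinates are monotone along the linear flow, so the
trajectory involved stays in $D$ and the corresponding one stays in $D'$. As
$\Phi$ intertwines the flows and the circle actions,
$$
\Phi(u,v)=\bigl(c(uv)\,u,\ c(uv)^{-1}v\bigr).
$$
By continuity this holds also when $u=0$, $v\ne0$. The right side is smooth at
the origin, so $\Phi$ extends smoothly with $\Phi(o_3)=o_1$. The extension is a
bijection $M\to M'$, and it preserves the symplectic forms by continuity. Hence
it is a symplectomorphism. \QED

\begin{thebibliography}{99}

\bibitem{A} D.~Auroux, Mirror symmetry and T-duality in the complement of an
anticanonical divisor, {\it J. G\"okova Geom. Topol.} {\bf 1} (2007), 51--91.

\bibitem{BC} L.~Bates and R.~Cushman, Scattering monodromy and the $A_1$
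singularity, {\it Cent. Eur. J. Math.} {\bf 5} (2007), 429--451.

\bibitem{G} R.~Gompf, A new construction of symplectic manifolds,
{\it Ann. of Math.} {\bf 142} (1995), 527--595.

\bibitem{GV} Y.~Groman and U.~Varolgunes, Locality of relative symplectic
cohomology for complete embeddings, {\it Compos. Math.} {\bf 159} (2023).

\bibitem{LM} F.~Lalonde and D.~McDuff, The classification of ruled symplectic
$4$-manifolds, {\it Math. Res. Lett.} {\bf 3} (1996), 769--778.

\bibitem{L} E.~Lerman, Symplectic cuts, {\it Math. Res. Lett.} {\bf 2} (1995),
247--258.

\bibitem{MW} J.~McCarthy and J.~Wolfson, Symplectic normal connect sum,
{\it Topology} {\bf 33} (1994), 729--764.

\bibitem{MS} D.~McDuff and M.~Symington, Associativity properties of the
symplectic sum, {\it Math. Res. Lett.} {\bf 3} (1996), 591--608;
arXiv:dg-ga/9602002.

\bibitem{S} M.~Symington, Four dimensions from two in symplectic topology,
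{\it Proc. Sympos. Pure Math.} {\bf 71} (2003), 153--208; arXiv:math/0210033.

\bibitem{V} S.~V\~u Ng\d{o}c, On semi-global invariants for focus-focus
singularities, {\it Topology} {\bf 42} (2003), 365--380.

\end{thebibliography}
\end{document}
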